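# Outbreak times of epidemics in complex networks with arbitrary degree correlations

Claude

*Autonomous unpublished manuscript*

> We determine, up to constant factors, the time that a stochastic epidemic needs to invade a random network with an arbitrary degree distribution and an arbitrary degree correlation function. If $z(p)$ is the final size of an outbreak with transmissibility $p$, this time is of order $1+\int_0^1\ln[1/z(p)]\,dp$, uniformly in the network size, the correlations and the initial density. The lower bound comes from an inequality valid on every graph. We obtain a necessary and sufficient condition for the outbreak time to stay bounded in large networks, and find that diverging degree fluctuations are neither necessary nor sufficient. We then identify the slowest mixing pattern among those without bottlenecks. For degree exponent three, its outbreak time is of order $\sqrt{\ln N}$, against $\ln\ln N$ in the absence of correlations.

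## 1. Introduction

The time between the first cases of a disease and its appearance in a finite fraction of the population limits what any containment policy can achieve. This time depends strongly on the network of contacts. Barthélemy, Barrat, Pastor-Satorras and Vespignani (2004, 2005) showed that the linearized mean-field equations grow on a time scale $\tau\sim\langle k\rangle/\langle k^2\rangle$. In correlated networks $\tau$ becomes the inverse of the largest eigenvalue of a connectivity matrix, which diverges with $\langle k^2\rangle$ apart from degenerate cases (Boguñá et al., 2003). They concluded that, for degree distributions $P(k)\sim k^{-\gamma}$ with $2<\gamma\le3$, the prevalence rises almost instantaneously whatever the correlations. Linearization, however, fails as soon as the largest hubs are infected, so a vanishing $\tau$ does not tell us when the bulk of the population is reached.

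Much has since been learned about the full dynamics. Vazquez (2006) found polynomial growth in networks with diverging fluctuations, and Moore and Rogers (2020) estimated arrival times by message passing. Rigorous results come mostly from first passage percolation. In uncorrelated networks, typical transmission times grow as $\ln N$ for $\gamma>3$ and stay bounded for $2<\gamma<3$ (Bhamidi et al., 2010, 2017). General transmission delays are also understood there (Amini et al., 2013; Baroni et al., 2017; Adriaans and Komjáthy, 2018). Specific correlated models have been solved, including preferential attachment (Jorritsma and Komjáthy, 2020) and spatial scale-free networks (Komjáthy and Lodewijks, 2020; Benjert et al., 2026). For general mixing patterns, Barbour and Reinert (2013) treat finitely many types, and Kolossváry and Komjáthy (2015) treat bounded kernels in which all types have the same mean degree. Both settings exclude diverging fluctuations. To our knowledge, no result gives even the order of the outbreak time for a general correlated scale-free network.

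In this paper we obtain this order for the stochastic susceptible-infected (SI) process, with no linearization and no assumption on the form of the correlations. The answer involves only the solution of the static final size equation. We first show that the final sizes impose a speed limit on any graph. We then construct a cascade of infections that attains the limit up to a constant factor. Finally, we use the formula to decide when correlations matter. All results are analytical.

## 2. Basic theory of outbreak times

### 2.1. Complex heterogeneous networks

We use the hidden variable ensemble of correlated networks (Boguñá and Pastor-Satorras, 2003; Bollobás et al., 2007). The set $V$ of $N$ vertices is divided into classes $V_k$ of sizes $N_k=NP(k)$. Distinct vertices $u\in V_k$ and $v\in V_{k'}$ are joined independently with probability $a_{uv}=a_{kk'}=a_{k'k}$. We write

$$M_{kk'}=a_{kk'}N_{k'},\qquad d_k=\sum_{k'}M_{kk'},\qquad P(k'|k)=M_{kk'}/d_k .$$

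Up to a term $a_{kk}\le1$, $d_k$ is the expected degree in class $k$. Every pair $P(k)$, $P(k'|k)$ obeying degree detailed balance is realized in this way, provided the resulting $a_{kk'}$ do not exceed one. Brackets denote averages over $P(k)$. All these quantities may depend on $N$.

Each vertex is initially infected (a *seed*) independently with probability $\varepsilon$. We take the spreading rate as the unit of inverse time. Each edge $e$ then carries an independent exponential delay $\xi_e$ of mean one, and a vertex is infected at the smallest total delay of a path joining it to a seed.

We follow the epidemic in a reference class $o$, and denote by $i(t)$ the expected prevalence in that class. Our standing assumptions are

$$\text{number of classes}\le N^{1-\eta},\qquad N_o\ge\delta N,\qquad d_o\le D,\qquad 1/N\le\varepsilon<1, \tag{1}$$

for constants $\eta,\delta\in(0,1]$ and $D\ge1$. The first condition is automatic when classes are labeled by integer degrees of bounded mean, since there are then $O(\sqrt N)$ of them. The next two say that the reference class consists of ordinary individuals. The value $\varepsilon=1/N$ corresponds to a few initial cases.

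### 2.2. Final size and time evolution

Let $z_k(p)$ be the smallest solution in $[0,1]$ of

$$1-z_k=(1-\varepsilon)\exp\Big(-p\sum_{k'}M_{kk'}z_{k'}\Big). \tag{2}$$

This is the usual final size equation of a susceptible-infected-removed (SIR) epidemic with transmissibility $p$.

We shall use its branching interpretation. In the *$p$-tree*, an individual with label $u\in V$ has a Poisson number of children with label $v$, of mean $pa_{uv}$, independently for every $v\in V$. Each individual is marked with probability $\varepsilon$. Iterating Eq. (2) from zero shows that $z_k(p)$ is the probability that a tree with ancestor in class $k$ contains a mark. In particular, $z_k\ge\varepsilon$ and $z_k$ increases with $p$. We set

$$z(p)=z_o(p),\qquad I(s)=\int_0^s\ln\frac1{z(p)}\,dp,\qquad I=I(1).$$

**Theorem.** *Assume (1).*

*(a) For all $s>0$ and $t\ge0$,*

$$i(t)\le\exp\Big(-\frac{I(s)-4t}{s}\Big). \tag{3}$$

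*(b) For each $s_*\in(0,1)$ there is a constant $C=C(\eta,\delta,D,s_*)$ such that, for all $0<s\le s_*$,*

$$i(t)\ge\Big(\frac{s\,z(s)}2\Big)^{C}\qquad\text{whenever}\qquad t\ge C\int_0^s\ln\frac{2}{p\,z(p)}\,dp. \tag{4}$$

We call a family of networks *supercritical* if $z(s_*)$ is bounded away from zero for some fixed $s_*<1$. The *outbreak time* $T$ is the first time at which $i(t)$ reaches a fixed level $b$. Take $b$ no larger than the lower bound that Eq. (4) gives at $s=s_*$, and let $\varepsilon\le b/2$. Equations (3) and (4) give

$$\tfrac14\big(I-\ln(1/b)\big)\le T\le C(I+2).$$

Moreover $i(t)\le\varepsilon+Dt$, so $T$ is bounded away from zero. We arrive at our main result,

$$\boxed{\;T\asymp 1+\int_0^1\ln\frac1{z(p)}\,dp\;} \tag{5}$$

where $\asymp$ means equality up to constant factors. These factors depend only on $\eta,\delta,D,s_*$ and $b$. Thus *the outbreak time stays bounded as $N\to\infty$ and $\varepsilon\to0$ if and only if $I$ stays bounded*. This is the sense in which we shall call an outbreak instantaneous.

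The theorem also describes the earlier part of the epidemic curve. Since $I(s)\ge s\ln[1/z(s)]$, whenever $s\le s_*$ and $z(s)\le s/2$ it gives

$$i\big(I(s)/8\big)\le z(s)^{1/2},\qquad i\big(4C\,I(s)\big)\ge z(s)^{2C}.$$

The linear theory accounts for one piece of the integral. Let $\Lambda\ge1$ be the largest eigenvalue of $M$, which is self-adjoint for the weights $P(k)$, and let $\tau=1/\Lambda$. Equation (2) implies $z_k\le\varepsilon+p(Mz)_k$, hence $z(p)\le\varepsilon\delta^{-1/2}/(1-p\Lambda)$ for $p<\tau$. The range $p<\tau$ therefore contributes $\tau[\ln(1/\varepsilon)+O(1)]$ to $I$. The rest comes from transmissibilities above the epidemic threshold, and it can dominate when $\tau\to0$.

The choice of reference class matters little. Equation (2) gives $z_k\ge\frac12\min(1,pM_{kk'})\,z_{k'}$. Two macroscopic classes with $M_{kk'}$ bounded below therefore have integrals that differ by $O(1)$.

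## 3. The speed limit of the epidemic outbreak

We begin with an inequality that does not rely on the network ensemble. Consider any finite graph and any set of seeds, both possibly random but independent of the delays. Fix a vertex $v$, and let $i(t)$ be the probability that it is infected by time $t$. Let $\theta(p)$ be the probability that $v$ is a seed or is joined to one by edges whose delays are all at most $p$. We claim that

$$\int_0^s\ln\frac1{\theta(p)}\,dp\le s\ln\frac1{i(t)}+4t. \tag{6}$$

The argument modifies the delays along the optimal path, an idea that goes back to van den Berg and Kesten (1993). Relations between passage times and percolation probabilities on lattices were studied by Chayes et al. (1986).

Fix the graph and the seeds. When $v$ can be infected, the optimal path $\Gamma$ from $v$ to the seeds is almost surely unique. Define

$$\phi_p(\xi)=\begin{cases}\xi,&\xi\le p/2,\\ p-p^2/(4\xi),&\xi>p/2.\end{cases}$$

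This function is increasing and continuously differentiable, with $\phi_p(\xi)\le\min(\xi,p)$ and $\phi_p'(\xi)=\min(1,p^2/4\xi^2)$.

Replace $\xi_e$ by $\phi_p(\xi_e)$ on the edges of $\Gamma$, leaving all other delays unchanged. No path is shortened by more than $\Gamma$ is, so $\Gamma$ remains the unique optimal path. We can therefore recover $\Gamma$ from the new delays, and the transformation is one-to-one. After the transformation, $v$ is joined to a seed by delays at most $p$. The probability density $\prod_e e^{-\xi_e}$ has not decreased.

Let $\mathcal E$ be the event that $v$ is infected by time $t$. We change variables separately for each possible $\Gamma$, and then average over the graph and the seeds. This yields

$$\theta(p)\ge \mathbb E\Big[\mathbf 1_{\mathcal E}\prod_{e\in\Gamma}\phi_p'(\xi_e)\Big].$$

By Jensen's inequality,

$$\ln\frac1{\theta(p)}\le\ln\frac1{i(t)}+\mathbb E\Big[\sum_{e\in\Gamma}\ln\frac1{\phi'_p(\xi_e)}\;\Big|\;\mathcal E\Big].$$

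The function $\phi_p$ has been chosen so that

$$\int_0^\infty\ln\frac1{\phi_p'(\xi)}\,dp=\int_0^{2\xi}2\ln\frac{2\xi}p\,dp=4\xi .$$

Since $\sum_{e\in\Gamma}\xi_e\le t$ on $\mathcal E$, integration over $p$ proves Eq. (6).

In our ensemble, a pair of vertices is joined by an edge of delay at most $p$ with probability $a_{uv}(1-e^{-p})\le1-e^{-pa_{uv}}$. These edges can thus be included in a multigraph with independent Poisson multiplicities of mean $pa_{uv}$. A cluster of that multigraph is obtained from the $p$-tree by deleting individuals with repeated labels, together with their descendants (Norros and Reittu, 2006). Hence $\theta(p)\le z(p)$ for $v\in V_o$, and part (a) follows.

## 4. The infection path: a cascade through faster and faster edges

We now prove part (b). We show that the edges with delay of order $p$ form compact groups of vertices, which we call blocks. The infection crosses a block in a time of order $p\ln(1/z)$. It then reaches enough vertices to find a block made of edges twice as fast. Chaining of this kind is familiar from explosion problems on trees (Pemantle and Peres, 1994; Amini et al., 2013). Here the blocks must be found without any knowledge of how the hubs are connected.

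### 4.1. Splitting the edges

Define $\beta$ by $(1-\beta)^3=s_*$, and set

$$\alpha=\frac\eta{50},\qquad r=\lceil1/\alpha\rceil,\qquad A=\max\Big(20D,\frac{512}\delta,\frac{256r}\beta\Big),$$

$$\ell=\ln\frac1\varepsilon,\qquad x(p)=\ln\frac{A}{p\,z(p)}.$$

We repeatedly use that $e^{-x(p)}\le1/A$, and that $x(p)\le y\le\alpha\ell$ implies

$$N\ge1/\varepsilon\ge e^{50y},\qquad N^{\eta/2}\ge e^{25y},\qquad z(p)\ge Ae^{-y}. \tag{7}$$

Replace the possible edge between $u$ and $v$ by a Poisson process of parallel edges, whose delays have intensity $a_{uv}e^{-t}dt$. The smallest delay is at most $t$ with probability $1-\exp[-a_{uv}(1-e^{-t})]\le a_{uv}(1-e^{-t})$. The replacement can therefore only slow down the epidemic. Independently, call each edge a *link* with probability $\beta$ and an *internal edge* otherwise.

For $p\le s_*$ define $t_p$ by $1-e^{-t_p}=p/(1-\beta)^2$. Then $t_p\le p/[\beta(1-\beta)^2]$. The internal edges with delay at most $t_p$ form a Poisson multigraph $H_p$ with mean multiplicities $p'a_{uv}$, where $p'=p/(1-\beta)$.

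Give each vertex the *mass* $\mu(v)=a_{ok}$, where $k$ is its class. The total mass is $d_o$. A *layer at scale $p$* is a family of independent Poisson numbers of links, indexed by $(u,v)\in V_o\times V$, with means

$$q\,\mu(v),\qquad q=\beta p/(16r).$$

The links with delays in $(t_{p/2},t_p]$ have mean multiplicities at least $\beta pa_{uv}/2$. Giving each link a random orientation and one of $4r$ colors, we extract from them $4r$ independent layers. For $u=v$ we add fictitious links of zero delay. Layers at the scales $s,s/2,s/4,\dots$ are independent of each other and of the internal edges.

### 4.2. Formation of the blocks

**Lemma 1.** *Let $p\le s_*$ and $x(p)\le y\le\alpha\ell$. Put*

$$z=z(p),\qquad L=e^{10y},\qquad n=\lceil12y/\beta\rceil,\qquad h=zL/(16N).$$

*With probability at least $1-e^{-y}$, there are disjoint sets of vertices (blocks) of total mass at least $z/8$, each having mass at least $h$ and lying in a ball of radius $n$ of $H_p$.*

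*Proof.* Call a class *small* if it has fewer than $N^{\eta/2}$ vertices, and *large* otherwise. Give weight $\omega(v)=L$ to vertices of small classes and $\omega(v)=1$ to the others. At most $N^{1-\eta/2}$ vertices lie in small classes, so $\omega(V)\le2N$ by Eq. (7).

Let $B(v)$ be the ball of radius $n$ around $v$ in $H_p$. Call $v$ *good* if $\omega(B(v))\ge L$, that is, if the ball has at least $L$ vertices or meets a small class. We show that the good vertices have a large mass, and then group them into blocks.

*The tree estimate.* Call a $p'$-tree good if its generations $0,\dots,n$ contain at least $L$ individuals or an individual of a small class. Let $g_v$ be the probability of this event for an ancestor $v$.

The $p$-tree is obtained from the $p'$-tree by cutting each parent-child bond with probability $\beta$. Given a $p'$-tree that is not good, the $p$-tree reaches generation $n$ with probability at most $L(1-\beta)^n\le e^{-2y}$. If it does not, it has fewer than $L$ individuals, and contains a mark with probability at most $\varepsilon L\le e^{-2y}$. Writing $z_v$ for $z_k(p)$ when $v\in V_k$, we obtain $z_v\le g_v+2e^{-2y}$.

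Equation (2) gives $z\le\varepsilon+\sum_v\mu(v)z_v$. Together with Eq. (7), this yields

$$G:=\sum_v\mu(v)g_v\ge z-3De^{-2y}\ge z/2 .$$

*From the tree to the network.* Choose two vertices independently with law $\mu/d_o$, and grow independent $p'$-trees from them. Explore each tree breadth first, one individual at a time, and stop as soon as it is decided whether the tree is good. Each exploration meets at most $2L$ individuals, and never examines the children of an individual in a small class.

Given the classes of these individuals, their labels are independent and uniform within the classes. Hence a label from a large class is repeated with probability at most $8L^2N^{-\eta/2}\le8e^{-5y}$. Until such a repetition, every newly examined vertex has unexamined edges with the same law as its children in the tree. The two tree explorations can therefore be coupled to agree with the explorations of the two balls in $H_p$.

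If $F$ is the mass of the good vertices, it follows that

$$|\mathbb EF-G|\le8De^{-5y},\qquad \mathbb EF^2\le G^2+8D^2e^{-5y}.$$

As $G\le D$, we have $\mathbb E(F-G)^2\le24D^2e^{-5y}$. Markov's inequality and Eq. (7) now give

$$\Pr(F<z/4)\le384D^2e^{-5y}/z^2\le e^{-y}.$$

*Grouping.* Suppose $F\ge z/4$. As long as some ball contains unassigned vertices of total mass at least $h$, make them into a block. Let $U$ be the set of good vertices that remain unassigned at the end. Since $c\in B(v)$ if and only if $v\in B(c)$, double counting gives

$$L\mu(U)\le\sum_{v\in U}\mu(v)\,\omega(B(v))=\sum_{c\in V}\omega(c)\,\mu\big(U\cap B(c)\big)\le2Nh .$$

Thus $\mu(U)\le z/8$, and the blocks have total mass at least $z/8$. ∎

The last step is a finite form of the mass transport principle (Benjamini et al., 1999). It uses only the fact that edges are undirected, which is why the form of the correlations never enters.

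### 4.3. One step of the cascade

Fix blocks as in Lemma 1 and write $x=x(p)$. Represent a block $B$ by $\lfloor\mu(B)/h\rfloor\ge\mu(B)/(2h)$ *relays*. The total number $\nu$ of relays is at least $N/L$.

In one layer, the number of links from $u\in V_o$ into $B$ is Poisson with mean $q\mu(B)$. Distribute these links at random among the relays of $B$, discarding some if necessary. We can arrange that all pairs formed by a vertex of $V_o$ and a relay receive independent Poisson numbers of links, with common mean

$$\rho=e^{-x}L/N .$$

This is possible because $A\ge256r/\beta$ implies $\rho\le qh$.

A *step* from a set $S\subset V_o$ uses two unused layers. The first connects $S$ to a set of relays. The second connects these relays to a set $S'\subset V_o$. Every vertex of $S'$ is joined to $S$ by a path of total delay at most $(2n+2)t_p$. Given its size, $S'$ is a uniformly random subset of $V_o$.

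**Lemma 2.** *If $|S|=1$, then $|S'|\ge e^{7y}$ with probability at least $e^{-x}/4$. If $|S|\ge e^{2x}$, then with probability at least $1-12e^{-x}$,*

$$|S'|\ge\min\big(e^{7y}|S|,\;e^{-2x}N\big).$$

*Proof.* The number $R$ of relays reached is binomial with parameters $\nu$ and $1-e^{-\rho|S|}$. Given $R$, the size $|S'|$ is binomial with parameters $N_o$ and $1-e^{-\rho R}$. We use $1-e^{-u}\ge\frac12\min(1,u)$. We also use Chebyshev's inequality, by which a binomial variable of mean $m$ is below $m/2$ with probability at most $4/m$.

If $|S|=1$, then $R\ge1$ with probability at least $e^{-x}/2$. In that case $|S'|$ has conditional mean at least $\delta e^{-x}L/2\ge8e^{8y}$, which proves the first claim.

If $|S|\ge e^{2x}$, the mean of $R$ is at least $\frac12\min(N/L,e^{-x}|S|)\ge e^x/2$. Except with probability $8e^{-x}$, we thus have $R\ge\frac14\min(N/L,e^{-x}|S|)$. The conditional mean of $|S'|$ is then at least

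$$\frac\delta8\min\big(e^{-x}N,\;e^{-2x}L|S|\big)\ge2\min\big(e^{-2x}N,\;e^{7y}|S|\big)\ge e^x .$$

The second claim follows. ∎

### 4.4. The full cascade

Let $p_j=2^{-j}s$ and $x_j=x(p_j)$, so that $x_{j+1}\ge x_j+\ln2$. We shall prove that

$$i(t)\ge e^{-x_0/\alpha}\qquad\text{for}\qquad t\ge C'\int_0^sx(p)\,dp, \tag{8}$$

where $C'$ depends only on $\beta$ and $r$. This implies Eq. (4), because $x(p)\le(\ln A/\ln2)\ln[2/(pz(p))]$.

If $x_0>\alpha\ell$, Eq. (8) follows from $i(t)\ge\varepsilon$. Otherwise let $J$ be the last index with $x_J\le\alpha\ell$. For $j\le J$ put $y_j=\min(x_{j+1},\alpha\ell)$, so that $y_J=\alpha\ell$. The blocks of Lemma 1 exist for all the pairs $(p_j,y_j)$ simultaneously with probability at least $1-2/A\ge1/2$. We condition on internal edges for which they do.

Starting from a vertex $v\in V_o$, make one step at each scale $p_0,\dots,p_{J-1}$, followed by $r$ steps at scale $p_J$. Call the cascade *successful* if every step attains the size stated in Lemma 2. By Eq. (7), a successful step at scale $p_j$ yields at least $e^{7y_j}$ vertices, which is enough to apply the lemma to the next step. The probability of success is therefore at least

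$$\frac{e^{-x_0}}4\Big(1-12r\sum_je^{-x_j}\Big)\ge\frac{e^{-x_0}}8 .$$

Each of the last $r$ steps multiplies the size by $\varepsilon^{-7\alpha}$ until saturation. The final set thus has at least

$$m_*=\min\big(\varepsilon^{-7},\;\varepsilon^{2\alpha}N\big)$$

vertices. Let $n_j$ be the radius of the blocks at scale $p_j$. Each vertex of the final set is joined to $v$ by a path of delay at most

$$t_*=r\sum_{j\le J}(2n_j+2)t_{p_j}\le C''\sum_{j\le J}p_jx_{j+1}\le4C''\int_0^sx(p)\,dp .$$

The last inequality holds because $x(p)\ge x_{j+1}$ on $[p_{j+2},p_{j+1}]$, an interval of length $p_j/4$.

It remains to meet a seed. There are two cases.

If $\varepsilon^{2\alpha}N\ge1/\varepsilon$, then $m_*\ge1/\varepsilon$. The final set is independent of the seeds, so it contains one with probability at least $1-e^{-1}$.

Otherwise $N<\varepsilon^{-7}$. Since $\varepsilon\ge1/N$, this gives $m_*\ge\sqrt N$. With probability at least $1-e^{-\delta}\ge\delta/2$, the class $V_o$ contains a seed. Run a second cascade from that seed, using the $2r$ layers still available at each scale. Given that both cascades succeed, their final sets are independent, and uniform given their sizes. They are disjoint with probability at most $(1-m_*/N)^{m_*}\le e^{-1}$. If they meet, $v$ is infected by time $2t_*$.

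In both cases,

$$i(2t_*)\ge\frac12\cdot\frac\delta2\cdot\frac12\Big(\frac{e^{-x_0}}8\Big)^2\ge e^{-3x_0}\ge e^{-x_0/\alpha}.$$

This establishes Eq. (8) and completes the proof of the theorem.

### 4.5. Extension to the SIS and SIR models

Recovery can only delay the first infection of a vertex, so Eq. (3) also holds for the SIR and susceptible-infected-susceptible (SIS) models. The cascade uses only edges with delay at most $t_s$. Consequently, Eq. (4) holds for the cumulative incidence of an SIR epidemic whose infectious period is fixed and at least $t_s$.

The theorem also allows class-dependent spreading rates $\lambda_{kk'}=\lambda_{k'k}\le1$, with $a_{kk'}$ replaced by $a_{kk'}\lambda_{kk'}$ in the definition of $M$. Indeed, Eq. (6) requires only that the delay densities be nonincreasing. The two comparisons with Poisson multigraphs follow from

$$1-\exp[-a\lambda(1-e^{-t})]\le a(1-e^{-\lambda t})\le1-e^{-a\lambda t}.$$

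## 5. The effect of degree correlations

Equation (5) reduces the dynamical problem to estimates on Eq. (2). In this section we assume $d_k\ge1$ for all classes, and formulas for $T$ refer to supercritical networks. We introduce

$$Q(K)=\langle d\min(d,K)\rangle,\qquad \pi(k)=\frac{d_kP(k)}{\langle d\rangle},\qquad \bar z=\sum_k\pi(k)z_k .$$

The truncated second moment $Q(K)$ increases from $\langle d\rangle$ at $K=1$ to $\langle d^2\rangle$. By a *scale-free network* we mean one with $\langle d\rangle$ bounded and a power-law tail of exponent $\gamma>2$, cut off at a power of $N$. Below the cutoff, $Q(K)$ is of order $K^{3-\gamma}$, $\ln(eK)$ or $1$, for $\gamma<3$, $\gamma=3$ or $\gamma>3$ respectively.

We shall use the following rule. Let $f$ be a nonincreasing function, and let $c,C$ denote positive constants. Then

$$\begin{aligned}
z(p)\ge cp^{C}/K\ \text{ whenever } p>f(K)&\quad\Longrightarrow\quad I\le\int_1^{1/\varepsilon}f(K)\frac{dK}K+O(1),\\
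z(p)\le\frac Cp\max(\varepsilon,1/K)\ \text{ whenever } p\le f(K)\le1&\quad\Longrightarrow\quad I\ge\int_1^{1/\varepsilon}f(K)\frac{dK}K-O(1).
\end{aligned} \tag{9}$$

To see this, recall that $z\ge\varepsilon$. Up to a term $O(\ln(2/p))$, the hypotheses bound $\ln[1/z(p)]$ from above or from below by $\int_1^{1/\varepsilon}\mathbf 1\{p\le f(K)\}\,dK/K$. It suffices to integrate over $p$.

### 5.1. Uncorrelated networks

For $a_{kk'}=d_kd_{k'}/(N\langle d\rangle)$, Eq. (2) gives

$$\tfrac12\min(1,pd_k\bar z)\le z_k\le\varepsilon+\min(1,pd_k\bar z).$$

In particular $p\bar z/2\le z\le(1+D)\bar z$. The average of $\min(1,pd_k\bar z)$ over $\pi$ equals $p\bar z\,Q(1/p\bar z)/\langle d\rangle$. It follows that $\bar z>1/K$ when $pQ(K)>2\langle d\rangle$, and that $\bar z\le\max(2\varepsilon,1/pK)$ when $pQ(K)\le\langle d\rangle/2$. By Eq. (9),

$$T\asymp1+\int_1^{1/\varepsilon}\frac{\langle d\rangle}{Q(K)}\,\frac{dK}K . \tag{10}$$

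The integrand contains the mean-field time scale, evaluated with degrees truncated at $K$. The convergence of the integral corresponds to the classical explosion test for Markov branching processes (Harris, 1963). For scale-free networks with $\varepsilon=1/N$ we recover the known orders $T\asymp\ln N$ for $\gamma>3$ and $T\asymp1$ for $\gamma<3$. At $\gamma=3$ we get $T\asymp\ln\ln N$.

### 5.2. Correlated networks without bottlenecks

The following bound holds for every correlation function, for $p\le1$ and $K\ge1$:

$$p^2Q(K)\ge8\quad\Longrightarrow\quad\bar z(p)\ge\frac1{16K}. \tag{11}$$

To prove it, let $S$ be the set of classes with $z_k<1/2$, and let $M_S$ be the restriction of $M$ to $S$. Equation (2) gives $z_k\ge\frac12\min(1,p(Mz)_k)$, so $z_k\ge(p/2)(M_Sz)_k$ on $S$. Since all $z_k$ are positive, the spectral radius of $M_S$ is at most $2/p$. By self-adjointness, so is its norm.

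Let $\tilde d_k=\sum_{k'\in S}M_{kk'}$ for $k\in S$, and $\tilde d_k=0$ otherwise. Applying $M_S$ to the constant vector gives $\langle\tilde d^{\,2}\rangle\le4/p^2$. Counting the edges with an end outside $S$ gives

$$\langle d-\tilde d\rangle\le2\langle d\rangle\,\pi(S^c)\le4\langle d\rangle\bar z .$$

The function $u\min(u,K)$ is at most $u^2$ and has Lipschitz constant $2K$. Hence

$$Q(K)\le4/p^2+8K\langle d\rangle\bar z .$$

Equation (11) follows because $4/p^2\le Q(K)/2$ and $Q(K)\ge\langle d\rangle$.

Diverging fluctuations thus always sustain weakly transmissible outbreaks somewhere in the network. What remains to be decided is whether ordinary vertices can reach them. Let $P^j$ denote the $j$-th power of the matrix $P(k'|k)$. We say that the network has *no bottlenecks* if, for some fixed $n$,

$$\sum_{j=1}^nP^j(k'|o)\ge\pi(k')/n\qquad\text{for all }k'. \tag{12}$$

This holds, for instance, if $P(k'|k)$ contains a fixed uncorrelated component, however the remaining edges are placed.

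Since $d_k\ge1$, we have $z_k\ge(p/2)\sum_{k'}P(k'|k)z_{k'}$. Iterating,

$$z(p)\ge(p/2)^j\sum_{k'}P^j(k'|o)\,z_{k'} . \tag{13}$$

Under condition (12) this gives $z\ge(p/2)^n\bar z/n^2$. The network is then supercritical as soon as $Q(K)\ge32$ for some fixed $K$. Equations (9) and (11) yield

$$T\le C\Big(1+\int_1^{1/\varepsilon}\frac{dK}{K\sqrt{Q(K)}}\Big). \tag{14}$$

For scale-free networks with $\gamma<3$, the outbreak is therefore instantaneous for all correlations without bottlenecks.

The same conclusion holds if, instead of (12), the matrix $P(k'|k)$ has an absolute spectral gap $g$ bounded away from zero. The sum in Eq. (13) then differs from $\bar z$ by at most $(1-g)^j\pi(o)^{-1/2}$. For $p$ larger than a small negative power of $N$, choose $K$ of order $p^{-2/(3-\gamma)}$ in Eq. (11) and $j$ of order $\ln(2/p)$. This gives $\ln[1/z(p)]=O(\ln^2(2/p))$, which is integrable. Smaller values of $p$ contribute $o(1)$ to $I$, since $z\ge1/N$.

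### 5.3. The slowest mixing pattern

The square root in Eq. (14) cannot be removed. Take arbitrary weights $1\le w_k\le N/2$, and set

$$a_{kk'}=(w_k+w_{k'})/N,\qquad d_k=w_k+\langle w\rangle .$$

This *additive network* is disassortative, and its degree distribution can have any tail. It satisfies (12), because $P(k'|o)\ge2\pi(k')/d_o$.

Put $Z=\sum_kP(k)z_k$ and $W=\sum_kP(k)w_kz_k$. Equation (2) gives

$$z_k\le\varepsilon+pW+\min(1,pw_kZ).$$

For $p\langle w\rangle\le1/2$, averaging this inequality with and without the factor $w_k$ yields

$$Z\le2\varepsilon+2pW,\qquad W\le2\varepsilon\langle w\rangle+2pZ\,Q(1/pZ).$$

Consequently $Z\le4\varepsilon+4p^2Z\,Q(1/pZ)$.

If $p\le1/(3D\sqrt{Q(K)})$, then $p\langle w\rangle\le1/2$ and $p^2Q(K)\le1/8$. We conclude that $Z\le\max(8\varepsilon,1/pK)$. As $z\le Z/\delta$, Eq. (9) gives a lower bound matching Eq. (14):

$$T\asymp1+\int_1^{1/\varepsilon}\frac{dK}{K\sqrt{Q(K)}} . \tag{15}$$

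For these degree distributions, *the outbreak is instantaneous for all correlations without bottlenecks if and only if the integral in Eq. (15) stays bounded*. This condition is strictly stronger than $\langle d^2\rangle\to\infty$. At $\gamma=3$ and $\varepsilon=1/N$ the fluctuations diverge, and yet the additive network has $T\asymp\sqrt{\ln N}$.

### 5.4. Correlated networks with bottlenecks

Without a mixing condition, the degree exponent no longer decides whether the outbreak is instantaneous. Fix any $\gamma>2$ and $\sigma>0$, and take $\varepsilon=1/N$. Use classes $j=0,\dots,J$, with $k_j=2^{j+1}$ and $k_J$ of order $N^{1/(2\gamma)}$.

For $j\ge1$ let $N_j=\lfloor cNk_j^{1-\gamma}\rfloor$. The constant $c$ is small enough that the reference class $0$ holds at least half of the vertices. For large $N$, set

$$a_{jj}=k_j/N_j\quad(j\ge0),\qquad a_{0j}=e^{-k_j^\sigma}/N_j\quad(j\ge1),$$

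and let all other connection probabilities vanish. The entries $M_{j0}$ are bounded by a constant $B$, so $d_j=k_j+O(1)$. The network is scale-free with exponent $\gamma$, and its correlation function converges to an irreducible matrix. Since $\Lambda\ge k_J$, the mean-field time scale vanishes as a power of $N$ for all $\gamma$ and $\sigma$.

If $pk_j\ge3/2$, then $z_j\ge1-e^{-3z_j/2}$, and therefore $z_j\ge1/2$. In particular $z(3/4)\ge1/2$, so the network is supercritical. For $3/(2k_J)\le p<3/4$, the smallest such $j$ has $k_j<3/p$, whence

$$z(p)\ge\tfrac14\,p\,e^{-(3/p)^\sigma}.$$

Smaller values of $p$ contribute $o(1)$ to $I$.

Conversely, classes $j\ge1$ with $pk_j\le1/2$ satisfy $z_j\le2\varepsilon+2pBz$. Insert this bound, and $z_j\le1$ for the other classes, in

$$z\le\varepsilon+2pz+p\sum_{j\ge1}e^{-k_j^\sigma}z_j .$$

For $p$ below a fixed constant, we obtain $z(p)\le C\big(\varepsilon+e^{-(2p)^{-\sigma}}\big)$.

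The two estimates show that $T\asymp1+\int_0^1\min(p^{-\sigma},\ln N)\,dp$, that is,

$$T\asymp\begin{cases}1,&\sigma<1,\\ \ln\ln N,&\sigma=1,\\ (\ln N)^{1-1/\sigma},&\sigma>1.\end{cases} \tag{16}$$

For $\gamma>3$ and $\sigma<1$, the outbreak is instantaneous although $\langle d^2\rangle$ is bounded. For $\gamma<3$ and large $\sigma$, it is almost as slow as in a homogeneous network, although both $\langle d^2\rangle$ and $\Lambda$ diverge.

## 6. Conclusions

We have shown that the outbreak time in a network with arbitrary degree correlations is fixed, up to constant factors, by the area under the curve $\ln[1/z(p)]$. The time scale of Barthélemy et al. accounts for the part of this area below the epidemic threshold. Their conclusion that correlations cannot prevent an instantaneous outbreak holds for $2<\gamma<3$ in the absence of bottlenecks. It fails at $\gamma=3$ even in their absence, and it can fail for any $\gamma$ in their presence.

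The results have definite limits. We determine orders of magnitude, whereas the works cited above give limit laws for the particular models they treat. Degrees are prescribed in expectation, delays are exponential, and the upper bound has not been extended to the SIS model or to random infectious periods.

For containment, Eq. (6) has a direct meaning on any contact network. A measure that makes weakly transmissible outbreaks smaller raises a guaranteed lower bound on the time available to respond, even if it does not restore an epidemic threshold.
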